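# An analytical solution of the Bixon-Jortner system with any number of excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit coupled with equal strength to an infinite comb of bosonic modes is a basic model of quantum dynamics with memory. Its one-excitation sector is the Bixon-Jortner system, whose time-domain solution is a finite sum of delayed Laguerre polynomials. With more excitations, the photons interact through the qubit, and this solution no longer suffices. In this paper, we solve the model in every excitation sector, for arbitrary coupling, detuning and time. We write the Schrödinger equation as a transport problem on a ring, and solve it with an ansatz that counts the round trips of each excitation. The propagator is a finite sum of products of delta functions, exponentials and Laguerre polynomials, with integer coefficients given by a rational generating function. No integrals or Bethe equations remain to be solved. We prove that this propagator is the strong limit of the evolution with finitely many modes. We also find the size of every kick in the amplitudes between number states, and show that one additional photon can cancel or reverse the first kick.

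## 1 Introduction

An emitter in a long resonator meets its own radiation again after each round trip. Its initial decay is therefore interrupted by revivals, and its dynamics depends on its past. Exact solutions of such problems are scarce, particularly when several photons are present.

The simplest model of this behavior is the Bixon-Jortner (BJ) system [1], in which one level is coupled uniformly to an infinite ladder. Its dynamics has long been known [2–4]. Cevheroğlu and Özakın [5] recently derived it from a delay differential equation, using a recurrence relation and a generating function. With time $\tau$ measured in round trips, the survival amplitude in the Schrödinger picture is

$$
c_\varphi(\tau)=\sum_{n\ge0}\Theta(\tau-n)\,e^{-\eta(\tau-n)}L_n^{(-1)}\big(2\beta(\tau-n)\big),\qquad \eta=\beta+i\theta. \tag{1}
$$

Here $\beta$ and $\theta$ are the dimensionless coupling and detuning, and $L_n^{(-1)}=L_n-L_{n-1}$ with $L_{-1}=0$. Ref. [5] identifies the BJ system with the one-excitation sector of a qubit coupled to a frequency comb, and leaves the other sectors open. Related recent work on Lorentzian couplings [6] and on time-dependent spectra [7] also treats a single excitation.

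There are two main approaches to the many-photon problem. One replaces the delayed feedback by a cascade of copies of the qubit [8, 9] or by a matrix product state [10]. The cascade method covers the comb, but it is an algorithm whose size grows exponentially with the number of round trips [9].

The other approach uses integrability. Rupasov and Yudson solved two-level emitters in an infinite chiral waveguide by the Bethe ansatz [11], and Yudson obtained the time evolution as a contour integral [12]. These methods describe photons that pass once through an emitter or an array of emitters [13, 14]. In a resonator, however, photons make different numbers of passes and overtake each other repeatedly. For other integrable models on a ring, the evolution has been written as a sum over solutions of the Bethe equations [15], or as a sum of contour integrals labeled by winding numbers [16, 17]. To our knowledge, no closed form like (1) has been given for two or more excitations.

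In this paper, we obtain such a closed form, Eq. (19), for any number of excitations and any initial state. We borrow the scattering factors from [11, 12] and the sum over winding numbers from [17]. The main new step is a cancellation which shows that the poles of the photon-photon scattering factor never contribute. Every contour integral then reduces to a Taylor coefficient, and the generating function behind (1) acquires one rational factor for each pair of excitations.

Section 2 describes the model. In Section 3 we obtain the equations of motion, justify the removal of the mode cutoff, and discuss the kicks. In Section 4 we construct the solution, prove it, and work out a two-excitation example. Section 5 discusses its scope.

## 2 The model

### 2.1 Description of the model

Consider a qubit of frequency $\omega_\varphi$, coupled with real strength $v>0$ to modes of frequency $q\Delta$, $q\in\mathbb Z$. Frequencies are measured in a rotating frame, and $\hbar=1$. We use $t_0=2\pi/\Delta$ as the unit of time, and set

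$$
\theta=\omega_\varphi t_0,\qquad \kappa=vt_0,\qquad \beta=\kappa^2/2=2\pi^2v^2/\Delta^2 .
$$

With a symmetric cutoff, the Hamiltonian is

$$
H_M=\theta\,\sigma_+\sigma_-+\sum_{|q|\le M}\Big[2\pi q\,a_q^\dagger a_q+\kappa\big(\sigma_+a_q+\sigma_-a_q^\dagger\big)\Big]. \tag{2}
$$

It conserves the excitation number $N=\sigma_+\sigma_-+\sum_q a_q^\dagger a_q$. The BJ system is the sector $N=1$ with $M\to\infty$.

The constant coupling is not square-summable, so the limit needs a definition. Let $\Pi_M$ project on the states with no photons in the modes $|q|>M$. We define

$$
U(\tau)\Psi=\lim_{M\to\infty}e^{-iH_M\tau}\,\Pi_M\Psi , \tag{3}
$$

with convergence in norm. The existence of this limit is part of our result.

### 2.2 The ring representation

The field $a(x)=\sum_q a_qe^{2\pi iqx}$ lives on a ring of unit length. Photons move toward increasing $x$ at unit speed. They reach the qubit at $x=1$ and leave it at $x=0$. A state with $N$ excitations has two symmetric wave functions,

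$$
\begin{aligned}
u(x_1,\dots,x_N)&=\langle g,0|a(x_1)\cdots a(x_N)|\Psi\rangle,\\
w(x_2,\dots,x_N)&=\langle e,0|a(x_2)\cdots a(x_N)|\Psi\rangle .
\end{aligned}\tag{4}
$$

It suffices to give them on the *ordered region* $1>x_1>\dots>x_N>0$, with $x_1$ omitted for $w$. The integrals of $|u|^2$ and $|w|^2$ over their ordered regions add up to $\|\Psi\|^2$.

We call the indices $1,\dots,N$ of the ordered coordinates *slots*. In $w$, we regard the qubit as occupying slot 1, at $x_1=1$.

Throughout, $\mathbf 1(\cdot)$ is 1 if its argument is true and 0 otherwise, and $\Theta(d)=\mathbf 1(d>0)$.

## 3 The equations for $u$ and $w$

### 3.1 A transport equation

Let $D=\partial_\tau+\sum_j\partial_{x_j}$, where the sum runs over the photon coordinates. Write $x'=(x_2,\dots,x_N)$ and $x''=(x_3,\dots,x_N)$. The equations of motion are

$$Du=0, \tag{5a}$$

$$(D+\eta)\,w(x')=-i\kappa\,u(1,x'), \tag{5b}$$

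$$u(x',0)=u(1,x')-i\kappa\,w(x'), \tag{5c}$$

$$w(x'',0)=w(1,x''). \tag{5d}$$

The last equation is present for $N\ge2$. It says that a photon passes an excited qubit unchanged. Boundary conditions of this kind are the Schrödinger form of input-output theory [18, 19].

We call a solution *regular* if $u$ and $w$ are Lipschitz in $(\tau,x)$ on the closed cubes, and (5a) and (5b) hold at every interior point, with $D$ read as a directional derivative.

### 3.2 Removing the cutoff

We now show that *every regular solution satisfies* $\Psi(\tau)=U(\tau)\Psi(0)$.

The Fourier coefficients $\hat u,\hat w$ are the amplitudes (4) with each $a(x_j)$ replaced by $a_{q_j}$. Integrating (5a) and (5b) by parts, and using (5c) and (5d), gives

$$
\begin{aligned}
i\,\partial_\tau\hat u&=2\pi\Big(\sum_j q_j\Big)\hat u+\kappa\sum_j\hat w(q\text{ without }q_j),\\
i\,\partial_\tau\hat w&=\Big(\theta+2\pi\sum_j q_j\Big)\hat w+\kappa\,\hat u_{\rm av},
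\end{aligned}\tag{6}
$$

where $u_{\rm av}(x')=\tfrac12[u(1,x')+u(x',0)]$.

For $|q_j|\le M$, this is the Schrödinger equation of $H_M$, with one difference. In that equation, $u_{\rm av}(x')$ is replaced by $\sum_{|q|\le M}\hat f_q$, where $f(x)=u(x,x')$. By Dirichlet's theorem, these partial sums converge to $u_{\rm av}(x')$.

To bound the error, integrate by parts to get

$$
\hat f_q+\hat f_{-q}=\frac{\widehat{f'}_q-\widehat{f'}_{-q}}{2\pi iq}.
$$

If $\Lambda$ is the Lipschitz constant, the Cauchy-Schwarz inequality bounds the tail $|q|>M$ by $\Lambda/(\pi\sqrt{2M})$. Hence $\|(i\partial_\tau-H_M)\Pi_M\Psi\|\le\kappa\Lambda/(\pi\sqrt{2M})$. Duhamel's formula then gives

$$
\big\|\Pi_M\Psi(\tau)-e^{-iH_M\tau}\Pi_M\Psi(0)\big\|\le\frac{\kappa\Lambda\tau}{\pi\sqrt{2M}},
$$

which proves the claim.

### 3.3 The delay equation and the kicks

This subsection uses two facts proved independently in Section 4.4. The limit (3) exists for all states and is continuous in $\tau$. Also, the initial values of regular solutions are dense.

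Let $\Psi$ be a regular solution. Equations (5c) and (5d) together read $a(0)\Psi=a(1)\Psi-i\kappa\sigma_-\Psi$. Moreover, $a(x_0+\tau)\Psi(\tau)$ is a regular solution with $N-1$ excitations as long as $0\le x_0+\tau\le1$. Following an arriving photon back around the ring therefore gives

$$
a(1)\Psi(\tau)=U(\tau)\,a(1-\{\tau\})\Psi(0)-i\kappa\sum_{m=1}^{\lfloor\tau\rfloor}U(m)\,\sigma_-\Psi(\tau-m), \tag{7}
$$

where $\{\tau\}$ is the fractional part of $\tau$. This is the usual input-output relation for a feedback loop (compare [20]).

Let $\Phi$ be a number state, that is, a state with a definite qubit level and definite mode occupations. Let $E$ be its uncoupled energy, and put $c(\tau)=\langle\Phi|\Psi(\tau)\rangle$. Inserting (7) in (6) gives

$$
\begin{aligned}
\frac{dc}{d\tau}={}&-iEc-i\kappa\langle a(0)\Phi|\sigma_-\Psi(\tau)\rangle-i\kappa\langle\Phi|\sigma_+U(\tau)a(1-\{\tau\})\Psi(0)\rangle\\
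&-\beta\Big\langle\Phi\Big|\sigma_+\Big[\sigma_-\Psi(\tau)+2\sum_{m\ge1}\Theta(\tau-m)\,U(m)\sigma_-\Psi(\tau-m)\Big]\Big\rangle .
\end{aligned}\tag{8}
$$

Since $\int_0^1\|a(x)\Psi\|^2dx\le N\|\Psi\|^2$, the time integral of (8) extends by density to all initial states. For $\Phi=\Psi(0)=|e,0\rangle$, it reduces to the delay equation of [5].

If $\Psi(0)$ is also a number state, then $a(x)\Psi(0)$ is continuous and periodic in $x$. The step functions are then the only discontinuities in (8). The slope of $c$ can thus jump only at positive integers $m$, and the jump is

$$
c'(m^+)-c'(m^-)=-2\beta\,\langle\Phi|\sigma_+U(m)\,\sigma_-|\Psi(0)\rangle . \tag{9}
$$

Each kick in the sector $N$ is a transition amplitude in the sector $N-1$.

For $N\ge2$, Eq. (8) does not close on $c$ alone. We therefore solve (5) directly.

## 4 The solution

### 4.1 Obtaining the recurrence relations

By linearity, we may assume that the qubit starts in $g$ or in $e$. Label the excitations by their initial positions $1\ge y_1>\dots>y_N>0$, with $y_1=1$ if and only if the qubit starts in $e$.

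An *itinerary* $(P,n)$ consists of a permutation $P$ and integers $n_1,\dots,n_N$. It sends excitation $j$ to slot $P(j)$ after $n_j$ completed passages through the qubit. The *delay* of $j$ relative to free flight is

$$
d_j=\tau+y_j-n_j-x_{P(j)} . \tag{10}
$$

Consider a sum of plane waves $A_{P,n}\exp\sum_j(p_j-i\theta)d_j$ for $u$. Each wave solves (5a). It solves (5b) if the corresponding wave in $w$ has the extra factor $\alpha(p_j)$, where $j$ is the label in slot 1. This function, and two others we need, are

$$
\alpha(p)=\frac{-i\kappa}{p+\beta},\qquad R(p)=1-i\kappa\alpha(p)=\frac{p-\beta}{p+\beta},\qquad S(p)=\frac{p+2\beta}{p-2\beta}. \tag{11}
$$

Note that $S(-p)=1/S(p)$ and $S(0)=-1$.

**Passing the qubit.** Let $j$ be in slot 1. Define $(P',n')$ by moving $j$ to slot $N$, lowering every other slot by one, and increasing $n_j$ by one. This map is a bijection on itineraries. The delays of $(P',n')$ at $(x',0)$ equal those of $(P,n)$ at $(1,x')$. Hence (5c) holds if

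$$
A_{P',n'}=R(p_j)\,A_{P,n}. \tag{12}
$$

**Exchanging two excitations.** Let $j$ and $k$ be in slots 1 and 2. By (12), the coefficient of the corresponding wave in $w(1,x'')-w(x'',0)$ is

$$
\big[\alpha(p_j)-R(p_j)\alpha(p_k)\big]A_{P,n}=-i\kappa\,\frac{p_k-p_j+2\beta}{(p_j+\beta)(p_k+\beta)}\,A_{P,n}.
$$

Let $P''$ exchange the slots of $j$ and $k$. At $x_1=x_2=1$, the itineraries $(P,n)$ and $(P'',n)$ have the same delays. Their contributions cancel, and (5d) holds, if

$$
A_{P'',n}=S(p_k-p_j)\,A_{P,n}. \tag{13}
$$

### 4.2 Solving the recurrence relations

The net number of times that $j$ has overtaken $k$ is

$$
\mu_{jk}=n_j-n_k+\mathbf 1\big(P(j)<P(k)\big)-\mathbf 1(j<k)=-\mu_{kj}. \tag{14}
$$

The move in (12) changes none of these numbers. The exchange in (13) increases $\mu_{kj}$ by one and leaves the other pairs alone. Both relations are therefore solved by

$$
A_{P,n}=\prod_jR(p_j)^{n_j}\prod_{j>k}S(p_j-p_k)^{\mu_{jk}}. \tag{15}
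$$

The factor for a pair is unchanged if $j$ and $k$ are interchanged.

Some excitations may never be absorbed. For a subset $J$ of the labels, let $A^J_{P,n}$ keep only those factors of (15) whose labels all lie in $J$. Our ansatz for the propagator is

$$
K_\tau(x|y)=\sum_{P,n,J}\ \prod_{j\notin J}\delta(d_j)\prod_{j\in J}\Theta(d_j)\ \operatorname*{Res}_{p_J=-\beta}\Big[F_{\rm in}F_{\rm out}\,A^J_{P,n}\,e^{\sum_{j\in J}(p_j-i\theta)d_j}\Big]. \tag{16}
$$

The ingredients are as follows.

- The residue is the integral over the circles $|p_j+\beta|=\epsilon<\beta/2$, $j\in J$. The pair factors are holomorphic and nonzero on the enclosed discs.
- $F_{\rm in}=1$ if the qubit starts in $g$, and $F_{\rm in}=-i\kappa/(p_1-\beta)$ if it starts in $e$.
- $F_{\rm out}=1$ for $u$. For $w$, $F_{\rm out}=\alpha(p_j)$ with $P(j)=1$.
- $J$ must contain every excitation that starts or ends in the qubit.

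Leaving a label out of $J$ amounts to sending its $p$ to infinity in $F_{\rm in}F_{\rm out}A_{P,n}$. This also accounts for the last condition, since the nonconstant $F$ factors vanish in that limit.

**Relating to Laguerre polynomials.** Change variables to $s=1/R(p)$, so that $p+\beta=-2\beta s/(1-s)$. Then

$$
\begin{gathered}
e^{(p-i\theta)d}=e^{-\eta d}\exp\Big(\frac{-2\beta d\,s}{1-s}\Big),\qquad dp=\Big(\frac{-i\kappa}{1-s}\Big)^2ds,\\
\alpha(p)=\frac{1-s}{-i\kappa s},\qquad \frac{-i\kappa}{p-\beta}=\frac{1-s}{-i\kappa},\qquad S(p_j-p_k)=-\frac{1-2s_j+s_js_k}{1-2s_k+s_js_k}.
\end{gathered}\tag{17}
$$

Let $\lambda_j\in\{0,1,2\}$ count the ends of its itinerary, initial and final, at which $j$ is a photon. Put $\nu_j=n_j$ if $j$ ends in the qubit, and $\nu_j=n_j-1$ otherwise.

By (17), the residue in $p_j$ extracts the coefficient of $s_j^{\nu_j}$. The factor depending on $s_j$ alone is

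$$
(-i\kappa)^{\lambda_j}e^{-\eta d_j}\,\frac{\exp[-2\beta d_js_j/(1-s_j)]}{(1-s_j)^{\lambda_j}}=(-i\kappa)^{\lambda_j}e^{-\eta d_j}\sum_{m\ge0}s_j^m\,L_m^{(\lambda_j-1)}(2\beta d_j).
$$

The pair factors define coefficients $C_r$, with $r=(r_j)_{j\in J}$, through

$$
\sum_rC_r\prod_{j\in J}s_j^{r_j}=\prod_{\substack{j>k\\ j,k\in J}}\left(-\frac{1-2s_j+s_js_k}{1-2s_k+s_js_k}\right)^{\mu_{jk}}. \tag{18}
$$

These are integers. They depend on $P$, $n$ and $J$, but not on $\beta$, $\theta$ or $\tau$.

### 4.3 The full solution

Collecting the factors, we obtain our main result.

*For every $N\ge1$, $\beta>0$, real $\theta$ and $\tau>0$, the limit (3) exists for all states. If $\phi$ is the initial wave function ($u$ or $w$), each component of $U(\tau)\Psi$ is $\int K_\tau(x|y)\phi(y)\,dy$. The integral is over the ordered region of the initial photon coordinates, and*

$$
\boxed{\;K_\tau(x|y)=\sum_{P,n,J}\ \prod_{j\notin J}\delta(d_j)\sum_{0\le r\le\nu}C_r\prod_{j\in J}(-i\kappa)^{\lambda_j}\,\Theta(d_j)\,e^{-\eta d_j}\,L^{(\lambda_j-1)}_{\nu_j-r_j}(2\beta d_j)\;}\tag{19}
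$$

*Here $J$ runs over the sets of labels that contain every excitation starting or ending in the qubit, and $0\le r\le\nu$ holds componentwise on $J$.*

The sum is finite. Indeed, $d_j\ge0$ forces $n_j\le\tau+1$. We also have $n_j\ge0$, which follows from $\nu_j\ge0$ if $j\in J$, and from $d_j=0$ otherwise. At most $N!\,2^N(\tau+2)^N$ triples $(P,n,J)$ therefore contribute.

For $N=1$, with the qubit excited at both ends, we have $\lambda_1=0$, $\nu_1=n$ and $d_1=\tau-n$. Equation (19) is then exactly (1).

### 4.4 Verification of the solution

We verify the equivalent form (16).

**Regularity.** Take $\phi$ smooth and compactly supported in the open ordered region. Suppose first that the qubit starts in $g$, and use the $d_j$ as integration variables in place of the $y_j$. Each term then integrates a translate of $\phi$ against a fixed, locally finite measure, so it is smooth in $(\tau,x)$.

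If the qubit starts in $e$, we use the time average

$$
\Psi^\chi(\tau)=\int\chi(\sigma)\Psi(\tau+\sigma)\,d\sigma,
$$

where $\chi\ge0$ is smooth, has integral one, and has compact support in $\sigma>0$. The $d_j$ now replace $(\sigma,y_2,\dots,y_N)$, and each term is again smooth.

In both cases the symmetric extensions are Lipschitz. Since the flow of $D$ preserves the ordering, it suffices to check (5) on the ordered region. We check it for the kernel, with $\tau>0$ and $y$ in the open ordered region.

**Equations (5a), (5c) and (5d).** The first holds because the delays in $u$ depend on $\tau$ and $x$ only through the differences $\tau-x_a$.

The other two were reduced in Section 4.1 to identities between rational functions belonging to itineraries with equal delays. These identities survive the limits $p_j\to\infty$, $j\notin J$, taken one at a time. They therefore hold for each $J$ separately.

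**Equation (5b).** Consider a term of $w$ with $j$ in slot 1. On this term $D$ acts as $\partial/\partial d_j$. Suppressing the factors that do not involve $p_j$ or $d_j$, we have

$$
\begin{aligned}
(D+\eta)\Big[\Theta(d_j)\operatorname*{Res}_{p_j=-\beta}\alpha F_{\rm in}A^Je^{(p_j-i\theta)d_j}\Big]
={}&-i\kappa\,\Theta(d_j)\operatorname*{Res}_{p_j=-\beta}F_{\rm in}A^Je^{(p_j-i\theta)d_j}\\
&+\delta(d_j)\operatorname*{Res}_{p_j=-\beta}\alpha F_{\rm in}A^J .
\end{aligned}\tag{20}
$$

The first line on the right gives the terms of $-i\kappa u(1,x')$ in which $j\in J$.

In the second line, the function $\alpha F_{\rm in}A^J$ is rational in $p_j$. The sum of all its finite residues is $-i\kappa\lim_{p_j\to\infty}F_{\rm in}A^J$, which gives the terms of $-i\kappa u(1,x')$ in which $j\notin J$. Thus (5b) holds if the poles other than $p_j=-\beta$ contribute nothing to the total.

To locate those poles, put $I=J\setminus\{j\}$. On the support of $\delta(d_j)$ we have $n_j=\tau+y_j-1$. So $n_j\ge0$, and $n_j\ge1$ if $y_j=1$. Define $z=n_j-\mathbf 1(y_j=1)\ge0$. The product $\alpha(p_j)R(p_j)^{n_j}F_{\rm in}$ then has a zero of order $z$ at $p_j=\beta$.

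For $k\in I$, Eq. (14) gives $\mu_{jk}=n_j-n_k+\mathbf 1(k<j)$. Since $y_j=1$ is possible only for $j=1$,

$$
\mu_{jk}+n_k-1\le z. \tag{21}
$$

Moreover,

$$
d_k=\mu_{jk}+\big(1-x_{P(k)}\big)-\big[\mathbf 1(k<j)+y_j-y_k\big].
$$

The square bracket lies strictly between 0 and 1, so $|d_k-\mu_{jk}|<1$. Therefore

$$
d_k>0\ \Rightarrow\ \mu_{jk}\ge0,\qquad\qquad d_k\le0\ \Rightarrow\ \mu_{jk}\le0. \tag{22}
$$

By the first implication, the only other poles in a term allowed by the step functions are at $p_j=p_k+2\beta$. They lie inside the circle $|p_j-\beta|=\beta$. For either sign of the $d_k$, define

$$
Z_{P,n}=\oint_{|p_j-\beta|=\beta}\frac{dp_j}{2\pi i}\ \operatorname*{Res}_{p_I=-\beta}\Big[\alpha(p_j)F_{\rm in}A^J_{P,n}\,e^{\sum_{k\in I}(p_k-i\theta)d_k}\Big].
$$

Fix $J$, $j$ and $n_j$, together with the slots and winding numbers of the labels outside $J$. This fixes all the delta functions. It remains to prove

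$$
\sum Z_{P,n}\prod_{k\in I}\Theta(d_k)=0, \tag{23}
$$

where the sum is over the slots and winding numbers of the labels in $I$.

**Cancellation of the scattering poles.** The residue in $Z_{P,n}$ vanishes unless $n_k\ge1$ for every $k\in I$. We prove (23) for each value of $\sum_{k\in I}n_k$ separately, so all sums below are finite.

Write $\Theta(d_k)=1-\mathbf 1(d_k\le0)$ and expand the product. In each resulting sum, some labels are *restricted* by $d_k\le0$. The others are *free*. Note that $d_k$ depends only on the slot and winding number of $k$ itself. There are two cases.

*Case 1: at most one label is free.* Here every term vanishes. By (22), a restricted label has $\mu_{jk}\le0$, so its pair factor has no pole in the disc $|p_j-\beta|\le\beta$. If there is no free label, or if the free label $l$ has $\mu_{jl}\le0$, Cauchy's theorem gives $Z_{P,n}=0$.

Otherwise, take the residue in $p_l$ first. The pole at $p_l=-\beta$ has order $n_l$, so the factor $(p_j-p_l-2\beta)^{-\mu_{jl}}$ is differentiated at most $n_l-1$ times. This produces a pole at $p_j=\beta$ of order at most $\mu_{jl}+n_l-1$. By (21), the zero of order $z$ removes it, and again $Z_{P,n}=0$.

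*Case 2: there are two free labels $k<l$.* Fix the slots and winding numbers of all other labels. This fixes $n_k+n_l$ and the two slots $a<b$ available to $k$ and $l$. Hold the other $p$ variables on their circles. With $h$ running over $J\setminus\{k,l\}$, define

$$
B(p)=R(p)\,e^{-(p-i\theta)}\prod_hS(p-p_h),\qquad E_a(p)=e^{-(p-i\theta)x_a}\prod_{h:\,P(h)>a}S(p-p_h),
$$

and define $E_b$ in the same way. Put

$$
\zeta_k=\frac1{B(p_k)S(p_k-p_l)},\qquad \zeta_l=\frac1{B(p_l)S(p_l-p_k)}.
$$

By (10), (14) and (15), the integrand summed over the two assignments of slots is

$$
G\,\zeta_k^{-n_k}\zeta_l^{-n_l}\,\big[E_a(p_k)E_b(p_l)+S(p_l-p_k)E_b(p_k)E_a(p_l)\big]. \tag{24}
$$

Here $G$ collects the remaining factors. It is independent of $n_k$ and $n_l$, and holomorphic near $p_k=p_l=-\beta$. Since $S(0)=-1$, the square bracket vanishes on the diagonal $p_k=p_l$.

The function $B$ has a simple pole at $-\beta$. Hence $\zeta_k$ is $p_k+\beta$ times a nonvanishing holomorphic function, and likewise for $\zeta_l$. It follows that $(\zeta_k,\zeta_l)$ are local coordinates with the same two axes, and the double residue can be computed in them. By symmetry, the diagonal becomes $\zeta_k=\zeta_l$.

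Let $W(\zeta_k,\zeta_l)$ be the product of $G$, the square bracket and the Jacobian. It is holomorphic, and $W(\zeta,\zeta)=0$. The double residue of (24) is the coefficient of $\zeta_k^{n_k-1}\zeta_l^{n_l-1}$ in $W$.

Because $k$ and $l$ are free, we sum over *all* $n_k,n_l\ge1$ with the given total. The sum is the coefficient of $\zeta^{n_k+n_l-2}$ in $W(\zeta,\zeta)$, which is zero. This proves (23), and with it (5b).

**Initial conditions.** Suppose the qubit starts in $g$, and set $\tau=0$. A label $j\in J$ needs $\nu_j\ge0$. This implies $n_j+x_{P(j)}\ge1>y_j$, so $d_j<0$. Only $J=\emptyset$ survives, giving $w=0$ and $u=\phi$. Section 3.2 now identifies (19) with $U(\tau)$ on these states.

Suppose next that the qubit starts in $e$. Then $1\in J$, and $d_1$ does not involve the integration variables $y_2,\dots,y_N$. Each term is therefore $\Theta(d_1)$ times a smooth function of $(\tau,x)$. So the state $\Psi(\tau)$ defined by (19) is left-continuous in norm for $\tau>0$, and continuous at noninteger times.

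For small $\tau$, only $J=\{1\}$ contributes. We get $w=e^{-\eta\tau}\phi(x_2-\tau,\dots,x_N-\tau)$, while $u$ is bounded and supported where $x_N<\tau$. Hence $\Psi(\tau)$ tends to the required initial state $\Psi(0)$ as $\tau\downarrow0$.

By Section 3.2, $\Psi^\chi(\tau)=U(\tau)\Psi^\chi(0)$. Now shrink the support of $\chi$ to zero, so that $\Psi^\chi(0)\to\Psi(0)$. The operators in (3) are contractions, so $U(\tau)\Psi(0)$ exists and is a uniform limit of continuous functions of $\tau$. It equals $\Psi(\tau)$ at noninteger times, and then at integer times by left continuity.

**General states.** The smooth initial states used above span a dense subspace, and so do the initial values of the regular solutions we constructed. Each of the finitely many terms in (19) is a bounded operator, since it consists of shifts and integrals with bounded kernels over bounded regions. As the operators in (3) are contractions, the convergence, the continuity in $\tau$ and the formula extend to all states. This completes the proof.

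### 4.5 Two-excitation dynamics

Let the qubit be excited at both ends, with one photon initially at $y$ and one finally at $x$. Put $\xi=1-y$, the time at which the initial photon first reaches the qubit. Put $\xi'=\tau-x$, the last time at which the final photon passed it.

Grouping the terms with $J=\{1,2\}$ by $\ell=n_1+n_2-1$, Eq. (19) becomes

$$
K_\tau(x|y)=c_\varphi(\tau)\sum_n\delta(\tau+y-n-x)+\sum_{\ell\ge0}e^{-\eta(\tau+\xi'-\xi-\ell)}Q_\ell .
$$

The first term describes a spectator photon. The coefficients $Q_0$ and $Q_1$ receive the following contributions.

| $\ell$ | Label ending in the qubit | $(n_1,n_2)$ | $\mu_{21}$ | Contribution |
|---|---|---|---|---|
| 0 | 1 | $(0,1)$ | $1$ | $2\beta\,\Theta(\xi'-\xi)$ |
| 0 | 2 | $(1,0)$ | $0$ | $-2\beta\,\Theta(\xi')\Theta(\tau-\xi)$ |
| 1 | 1 | $(1,1)$ | $0$ | $4\beta^2(\tau-1)\,\Theta(\tau-1)\Theta(\xi'-\xi)$ |
| 1 | 1 | $(0,2)$ | $2$ | $[4\beta^2(\xi'-\xi-1)+4\beta]\,\Theta(\xi'-\xi-1)$ |
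| 1 | 2 | $(1,1)$ | $1$ | $-[4\beta^2(\tau-\xi-1)+2\beta]\,\Theta(\tau-\xi-1)\Theta(\xi')$ |
| 1 | 2 | $(2,0)$ | $-1$ | $-[4\beta^2(\xi'-1)+2\beta]\,\Theta(\xi'-1)\Theta(\tau-\xi)$ |

Using $0<\xi<1$ and $\tau-1<\xi'<\tau$, these add up, almost everywhere, to

$$
\begin{aligned}
Q_0={}&-2\beta\,\mathbf 1(0<\xi'<\xi<\tau),\\
Q_1={}&-2\beta\big[\mathbf 1(0<\xi'<\xi+1<\tau)+\mathbf 1(0<\xi'-1<\xi<\tau)\big]\\
&+4\beta^2\,\Theta(\xi'-\xi)\,\big[\min(\xi,\tau-1)-\max(0,\xi'-1)\big]_+ ,
\end{aligned}\tag{25}
$$

where $[\,\cdot\,]_+$ denotes the positive part.

**Comparison with time-ordered histories.** Equation (25) can be checked independently. In the time-ordered expansion, emissions and absorptions alternate, and each contributes a factor $-i\kappa$.

- $Q_0$ describes an emission at $\xi'$ followed by an absorption at $\xi$.
- In the first line of $Q_1$, one of these two photons makes an extra round trip.
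- In the second line, a further photon is emitted at a time $\sigma$ and reabsorbed at $\sigma+1$. Alternation requires $0<\sigma<\xi<\xi'<\sigma+1<\tau$, and the length of this range of $\sigma$ is exactly the factor in (25).

This check involves zero, positive, negative and repeated overtakings.

**The first kick.** Take $\theta=0$, and let $|1_0\rangle$ denote one photon in the resonant mode. For $N=1$ and $\tau=1$, Eq. (19) gives the photon-to-photon kernel

$$
\delta(y-x)-2\beta\,\Theta(y-x)\,e^{-\beta(y-x)}.
$$

Integrating over $x$ and $y$, we get $\langle g,1_0|U(1)|g,1_0\rangle=2(1-e^{-\beta})/\beta-1$. By (9), the survival amplitude of $|e,1_0\rangle$ then has the first kick

$$
c'(1^+)-c'(1^-)=2\beta-4\big(1-e^{-\beta}\big). \tag{26}
$$

Without the photon, the kick is $-2\beta$ for every coupling. With the photon, it vanishes at the positive root of $\beta=2(1-e^{-\beta})$, and has the opposite sign for larger $\beta$.

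## 5 Discussion

The Laguerre solution of the BJ system is the first member of a family that covers the whole Fock space. Each absorbed excitation carries its own delay and its own Laguerre polynomial. The saturation of the qubit enters only through the integers (18), which record how often the excitations overtake one another.

For fixed $N$, the number of terms in (19) grows polynomially with the number of round trips. Unlike the contour formulas on a ring in [16, 17], the kernel is fully evaluated. This is possible because of the cancellation (23): the poles of $S$, which describe photon bound states in an open waveguide [11, 14], drop out.

Since (19) holds in every sector, it also determines the reduced dynamics of the qubit for any bath density matrix on Fock space. This includes coherent states, and thermal occupations with a finite total mean photon number. If the bath state commutes with the photon number, discarding sectors of total probability $\varepsilon$ changes the reduced density matrix by at most $\varepsilon$ in trace norm, at all times.

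The solution has limitations. The number of terms grows factorially with $N$, and the terms can cancel strongly, as the example shows. Equal thermal occupation of all the infinitely many modes lies outside Fock space and is not covered. We have kept the rotating-wave approximation and the constant coupling, both of which are used in deriving (5). The proof also uses the fact that $R(p)$ has a single simple pole. With several qubits on the ring this is no longer true, and it would be interesting to find what replaces (23) in that case.

## References

[1] M. Bixon and J. Jortner, J. Chem. Phys. **48**, 715 (1968).

[2] G. C. Stey and R. W. Gibberd, Physica **60**, 1 (1972).

[3] P. W. Milonni, J. R. Ackerhalt, H. W. Galbraith and M.-L. Shih, Phys. Rev. A **28**, 32 (1983).

[4] S. M. Barnett and P. M. Radmore, *Methods in Theoretical Quantum Optics* (Oxford University Press, 2002).

[5] O. Cevheroğlu and A. Özakın, arXiv:2607.07546 (2026).

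[6] E. K. İşgörür, O. Cevheroğlu and A. Özakın, arXiv:2601.07557 (2026).

[7] D. Aranda-Lozano, H. M. Castro-Beltrán, J. Récamier, R. Román-Ancheyta and C. A. González-Gutiérrez, arXiv:2611.13465 (2026).

[8] A. L. Grimsmo, Phys. Rev. Lett. **115**, 060402 (2015).

[9] S. J. Whalen, A. L. Grimsmo and H. J. Carmichael, Quantum Sci. Technol. **2**, 044008 (2017).

[10] H. Pichler and P. Zoller, Phys. Rev. Lett. **116**, 093601 (2016).

[11] V. I. Rupasov and V. I. Yudson, Sov. Phys. JETP **60**, 927 (1984).

[12] V. I. Yudson, Sov. Phys. JETP **61**, 1043 (1985).

[13] M. Ringel, M. Pletyukhov and V. Gritsev, arXiv:1212.6432.

[14] S. Mahmoodian, G. Calajó, D. E. Chang, K. Hammerer and A. S. Sørensen, Phys. Rev. X **10**, 031011 (2020).

[15] G. Goldstein and N. Andrei, arXiv:1309.3471.

[16] G. Z. Fehér and B. Pozsgay, SciPost Phys. **6**, 063 (2019).

[17] Z. Liu, A. Saenz and D. Wang, *Integral formulas of ASEP and q-TAZRP on a ring*, arXiv:1905.02987.

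[18] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[19] M. Gregoratti, Commun. Math. Phys. **222**, 181 (2001).

[20] U. Dorner and P. Zoller, Phys. Rev. A **66**, 023816 (2002).
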